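\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\leg}[2]{\Bigl(\frac{#1}{#2}\Bigr)}

\title{A product resonator for class group $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Campos-Vargas proved that the largest central value of a class group
$L$-function of $\Q(\sqrt{-D})$ is, in geometric mean over $D$, at least
\[
\exp\left(\delta\sqrt{\frac{\log D\log\log\log D}{\log\log D}}\right)
\]
for every $\delta<1/4$. We give a short proof that uses no GCD sums and no
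lower bound for the class number. It also yields a larger constant.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simple proof that $L(1/2,\chi)$ takes
large values as $\chi$ runs over the characters of the class group of
$\Q(\sqrt{-D})$. Write $\log_k$ for the $k$th iterate of the logarithm, and put
\[
\mathcal{V}(X)=\sqrt{\frac{\log X\log_3X}{\log_2X}}.
\]
The heuristics of Farmer, Gonek and Hughes \cite{FGH} suggest that the largest
of these values has logarithm of order $\sqrt{\log D\log_2D}$. The known lower
bounds come from the resonance method of Soundararajan \cite{S}. Bondarenko and
Seip \cite{BS} combined that method with large GCD sums to find $t\le T$ with
$\log|\zeta(1/2+it)|\gg\mathcal{V}(T)$, and de la Bret\`eche and Tenenbaum
\cite{BT} improved the constant. Campos-Vargas \cite[Theorem 1]{CV} carried the
construction of \cite{BS} over to class groups and proved the following
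theorem for $\delta<1/4$.

\begin{thm}\label{main}
Let $\delta<1/\sqrt{12}=0.288\ldots$. For a fundamental discriminant $-D$, put
$M_D=\max_\chi L(1/2,\chi)$, the maximum being over the characters of the class
group of $\Q(\sqrt{-D})$. Then, for all sufficiently large $X$,
\[
\Bigg(\sideset{}{^\flat}\prod_{X\le D\le 2X}M_D\Bigg)^{1/N_X}
\ge\exp\big(\delta\,\mathcal{V}(X)\big),
\]
where $\flat$ restricts to fundamental discriminants $-D$ and $N_X$ is the
number of factors.
\end{thm}

We have chosen the parameters for convenience. Remark \ref{half} shows how to
reach every $\delta<1/2$.

As in \cite{CV}, the average over $D$ serves only to supply small split primes,
and behind it lies a bound for each discriminant. Call a nonempty finite set
$B$ of rational primes a \emph{block}, and define $\sigma_B=\sigma_B(D)\ge0$ by
\[
\sigma_B^2=\sum_{N\fp\in B}\frac1{N\fp}
=\sum_{p\in B}\frac1p\left(1+\leg{-D}{p}\right),
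\]
where $\fp$ runs over prime ideals of $\Q(\sqrt{-D})$.

\begin{thm}\label{second}
Let $-D$ be a fundamental discriminant, with $D$ larger than a suitable
absolute constant. Let $\cB$ be a family of pairwise disjoint blocks of primes
$p\le(\log D)^2$ such that
\begin{equation}\label{cost}
\prod_{B\in\cB}\big(1+\sqrt{2|B|}\big)\le\tfrac12D^{1/8}.
\end{equation}
Then
\[
M_D\ge\prod_{B\in\cB}(1+\sigma_B).
\]
\end{thm}

The idea of the proof is as follows. Let
$S_B(\chi)=\sum_{N\fp\in B}\chi(\fp)/\sqrt{N\fp}$. The diagonal terms of $S_B^2$
add up to $\sigma_B^2$ and the other terms have positive coefficients, so
$S_B(\sigma_B+S_B)$ dominates $\sigma_B(\sigma_B+S_B)$ coefficient by
coefficient. When we resonate with $\prod_B(\sigma_B+S_B)$, we may therefore
replace each $S_B$ by the number $\sigma_B$.

This resonator is a complete product, and we never need to evaluate its mean
square. Three steps of \cite{CV} disappear as a result: pruning the support of
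a multiplicative function and bounding the loss, counting the pruned set, and
merging ideals that lie in the same class. We also keep the trivial character
in the average, as in the first moment of Duke, Friedlander and Iwaniec
\cite{DFI}. The class number then cancels, so the proof is effective without
the Siegel--Tatuzawa theorem, and no discriminant is exceptional.

Several ingredients have precedents. The allocation of weight $k^{-2}$ to the
$k$th scale of primes, which produces the factor $\log_3X$, is due to
Bondarenko and Seip \cite{BS}. Resonators built from independent choices in
disjoint sets of primes occur in \cite{BT}, and more recently in
\cite{DL,DZ}. There one chooses many primes from each set and estimates a GCD
sum with binomial coefficients, whereas each term of our product takes at most
one prime from each block. Comparing the two resonated sums by positivity alone
is an idea of Aistleitner, Mahatab and Munsch \cite{AMM}, used there and in
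\cite{AMMP} with completely multiplicative resonators to the right of the
critical line. Finally, Dong and Zhao \cite[\S4.1]{DZ} attach a single factor
of the shape $1+S_B/\sigma_B$ to Soundararajan's resonator in order to treat
derivatives. Here the whole resonator is made of such factors.

\section{Technical preliminaries}

Let $-D<-4$ be a fundamental discriminant, $\cC$ the class group of
$\Q(\sqrt{-D})$, $h$ its order and $\chi_0$ its trivial character. Summing over
nonzero integral ideals, put
\[
F(\chi)=2\sum_{\fa}\frac{\chi(\fa)}{\sqrt{N\fa}}\,
W\Big(\frac{2\pi N\fa}{\sqrt D}\Big),
\qquad
W(x)=\frac1{\sqrt\pi}\int_x^\infty e^{-t}\frac{dt}{\sqrt t}.
\]
The function $W$ is positive and decreasing, with $W(0)=1$ and
$W(x)\ll e^{-x}$. Since $\fa\bar\fa$ is principal, we have
$\chi(\bar\fa)=\overline{\chi(\fa)}$. Hence $F$ and the sums $S_B$ are real.

Both lemmas of this section are standard. The first is the approximate
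functional equation, with the polar term included.

\begin{lemma}\label{afe}
For every character $\chi$ of $\cC$,
\[
L(1/2,\chi)=F(\chi)-2\sqrt2\,hD^{-1/4}\,\mathbf 1_{\chi=\chi_0}.
\]
\end{lemma}

\begin{proof}
We use the following classical facts about
$\Lambda(s,\chi)=(\sqrt D/2\pi)^s\Gamma(s)L(s,\chi)$; see
\cite[Chapter 22]{IK}. It is invariant under $s\mapsto1-s$ and decays rapidly
in vertical strips. It is entire unless $\chi=\chi_0$, in which case its only
poles are simple ones at $1$ and $0$, with residues $h/2$ and $-h/2$. Moving
the contour to $\operatorname{Re}u=-2$ and substituting $u\mapsto-u$, we get
\[
\frac{2}{2\pi i}\int_{(2)}\Lambda(\tfrac12+u,\chi)\frac{du}{u}
=\Lambda(\tfrac12,\chi)+2h\,\mathbf 1_{\chi=\chi_0}.
\]
Since $\frac1{2\pi i}\int_{(2)}\Gamma(\frac12+u)x^{-u}\frac{du}u=\sqrt\pi\,W(x)$,
the left side equals $D^{1/4}F(\chi)/\sqrt2$. Also
$\Lambda(\frac12,\chi)=D^{1/4}L(1/2,\chi)/\sqrt2$, and the lemma follows.
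\end{proof}

Write $\E$ for the average over fundamental discriminants $-D$ with
$X\le D\le2X$.

\begin{lemma}\label{sieve}
If $X$ is large and $n>1$ is odd and squarefree, then
$\E\big(\frac{-D}{n}\big)\ll n/\sqrt X$.
\end{lemma}

\begin{proof}
Let $\theta$ be the indicator function of the classes $3,4,7,8,11,15$ modulo
$16$. Then $-D$ is fundamental exactly when $\theta(D)=1$ and $D$ is not
divisible by the square of an odd prime. So, for odd squarefree $n\ge1$,
\[
\sideset{}{^\flat}\sum_{X\le D\le2X}\leg{-D}{n}
=\sum_{\substack{d\le\sqrt{2X}\\ d\text{ odd}}}\mu(d)
\sum_{X\le d^2m\le2X}\theta(d^2m)\leg{-d^2m}{n}.
\]
The inner summand has period $16n$ in $m$. Its mean is $3/8$ if $n=1$, and is
$0$ otherwise by the Chinese remainder theorem. The inner sum is thus
$\frac{3X}{8d^2}\mathbf 1_{n=1}+O(n)$. This gives $N_X=3X/\pi^2+O(\sqrt X)$
when $n=1$, and a total of $O(n\sqrt X)$ when $n>1$.
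\end{proof}

\section{The resonance method}

\subsection{Setup}\label{setup}
For functions $f,g$ on the characters of $\cC$, write $f\succeq g$ if
\[
f(\chi)-g(\chi)=\sum_{\mathcal A\in\cC}c_{\mathcal A}\,\chi(\mathcal A)
\qquad\text{with all }c_{\mathcal A}\ge0.
\]
Such inequalities may be chained, added, and multiplied by any function that is
$\succeq0$. By orthogonality, $f\succeq g$ implies
$\sum_\chi f(\chi)\ge\sum_\chi g(\chi)$ for real $f$ and $g$.

Let $D$ and $\cB$ be as in Theorem \ref{second}. We discard the blocks with
$\sigma_B=0$, which preserves the hypotheses and does not change the
conclusion. Define
\[
R(\chi)=\prod_{B\in\cB}\Big(1+\frac{S_B(\chi)}{\sigma_B}\Big),
\qquad
P=\prod_{B\in\cB}(1+\sigma_B).
\]
Then $R$ is real and $R^2\succeq1$. The sum $S_B$ has at most $2|B|$ terms, so
$S_B(\chi_0)\le\sqrt{2|B|}\,\sigma_B$ by Cauchy--Schwarz. Together with
\eqref{cost}, these observations give
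\begin{equation}\label{size}
\sum_\chi R(\chi)^2\ge h,\qquad R(\chi_0)^2\le\tfrac14D^{1/4}.
\end{equation}
Each factor in \eqref{cost} exceeds $2$ and the blocks are disjoint, so we also
have the crude bounds
\begin{equation}\label{crude}
|\cB|\le\log D,\qquad
\sum_{B\in\cB}\sigma_B^2\le\sum_{2\le n\le(\log D)^2}\frac2n\le4\log_2D.
\end{equation}

\begin{prop}\label{resonance}
As $D\to\infty$, uniformly in $\cB$,
\[
\sum_\chi F(\chi)R(\chi)^2\ge(2-o(1))\,P\sum_\chi R(\chi)^2.
\]
\end{prop}

\begin{proof}
Keeping only the pairs $(\fp,\bar\fp)$ in the expansion of $S_B^2$, we see that
$S_B^2\succeq\sigma_B^2$. Therefore
\[
S_B\Big(1+\frac{S_B}{\sigma_B}\Big)\succeq S_B+\sigma_B
=\sigma_B\Big(1+\frac{S_B}{\sigma_B}\Big).
\]
For $I\subseteq\cB$, put $S_I=\prod_{B\in I}S_B$ and
$\sigma_I=\prod_{B\in I}\sigma_B$. Applying the last inequality once for each
$B\in I$ gives
\begin{equation}\label{key}
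S_IR^2\succeq\sigma_IR^2.
\end{equation}

Now $S_I$ is the sum of $\chi(\fa)/\sqrt{N\fa}$ over the ideals
$\fa=\prod_{B\in I}\fp_B$ with $N\fp_B\in B$. By unique factorization, no ideal
arises twice, even as $I$ varies. Let $\ell=(\log D)^{2/3}$. When $|I|\le\ell$,
these ideals have norm at most $(\log D)^{2\ell}=D^{o(1)}$, so that
$W(2\pi N\fa/\sqrt D)=1-o(1)$. Dropping all other ideals from $F$ and using
\eqref{key}, we obtain
\[
FR^2\succeq(2-o(1))\sum_{|I|\le\ell}S_IR^2
\succeq(2-o(1))\Big(\sum_{|I|\le\ell}\sigma_I\Big)R^2.
\]
The sum of $\sigma_I$ over all $I$ is $P$. By \eqref{crude} and Cauchy--Schwarz,
$\sum_B\sigma_B\le2\sqrt{\log D\log_2D}=o(\ell)$, and so
\[
\sum_{|I|>\ell}\sigma_I\le\frac1\ell\sum_I|I|\,\sigma_I
=\frac P\ell\sum_{B\in\cB}\frac{\sigma_B}{1+\sigma_B}=o(P).
\]
Thus $FR^2\succeq(2-o(1))PR^2$, and it remains to sum over $\chi$.
\end{proof}

\subsection{Parameters}\label{parameters}
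Let $X$ be large, and put
\[
A=\Big\lfloor\frac{\log X}{3\log_3X}\Big\rfloor,\qquad
K=\Big\lfloor\frac{\log_2X}{\log_3X}\Big\rfloor.
\]
List the odd primes in increasing order. For $k=1,\dots,K$ in turn, remove from
the front of the list
\[
\lfloor A/k^2\rfloor\ \text{ blocks of }\ k^22^k\ \text{ primes each},
\]
and say that these blocks have \emph{level} $k$. Let $\cB_X$ be the resulting
family, and put $s_B=\sum_{p\in B}1/p$.

\begin{prop}\label{blocks}
For large $X$, the family $\cB_X$ satisfies the hypotheses of Theorem
\ref{second} for every $D\in[X,2X]$. Moreover, uniformly for $k\le K$ and
blocks $B$ of level $k$,
\[
s_B\ge(1-o(1))\frac{k^2}{2A\log_2X}.
\]
\end{prop}

\begin{proof}
Level $i$ uses at most $2^iA$ primes, so the primes of level $k$ are among the
first $2^{k+1}A$ primes. The $n$th prime is asymptotic to $n\log n$, and
$\log(2^{k+1}A)\sim\log_2X$ uniformly for $k\le K$. Hence the primes of level
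$k$ are at most
\[
(1+o(1))\,2^{k+1}A\log_2X=(\log X)^{1+o(1)}.
\]
This proves the bound for $s_B$, and shows that all our primes are below
$(\log D)^2$. Since $\log K\sim\log_3X$, the logarithm of the product in
\eqref{cost} is at most
\[
\sum_{k\le K}\frac A{k^2}\log\big(3k\,2^{k/2}\big)
=\frac{\log2}2A\log K+O(A)
=\Big(\frac{\log2}6+o(1)\Big)\log X.
\]
As $(\log2)/6=0.115\ldots<1/8$, condition \eqref{cost} holds.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{second}}

\begin{proof}[Proof of Theorem \ref{second}]
We use the notation of \S\ref{setup}. By Lemma \ref{afe},
\[
M_D\sum_\chi R(\chi)^2\ge\sum_\chi L(1/2,\chi)R(\chi)^2
=\sum_\chi F(\chi)R(\chi)^2-\frac{2\sqrt2\,h}{D^{1/4}}R(\chi_0)^2.
\]
By \eqref{size}, the subtracted term is at most
$h/\sqrt2\le\sum_\chi R(\chi)^2/\sqrt2$. Proposition \ref{resonance} now gives
$M_D\ge(2-o(1))P-1/\sqrt2$. Since $P\ge1$, this is at least $P$ for large $D$.
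\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{second} to $\cB_X$. The inequality $\log(1+x)\ge x-x^2/2$
for $x\ge0$ and the bound \eqref{crude} show that, for every $D$ in the average,
\begin{equation}\label{logM}
\log M_D\ge\sum_{B\in\cB_X}\sigma_B-2\log_2D.
\end{equation}
We always have $\sigma_B^2\le2s_B$, and hence
$\sigma_B\ge\sigma_B^2/\sqrt{2s_B}$. Lemma \ref{sieve} gives
$\E\,\sigma_B^2=(1+o(1))s_B$ uniformly in $B$. So, by Proposition \ref{blocks},
a block of level $k$ satisfies
\[
\E\,\sigma_B\ge(1-o(1))\sqrt{\frac{s_B}2}
\ge(1-o(1))\frac{k}{2\sqrt{A\log_2X}}.
\]
There are $(1-o(1))A/k^2$ such blocks, because $K^2=o(A)$. Averaging
\eqref{logM}, we conclude that
\begin{align*}
\E\log M_D&\ge\frac{1-o(1)}2\sqrt{\frac{A}{\log_2X}}\,\sum_{k\le K}\frac1k
-O(\log_2X)\\
&=\Big(\frac1{\sqrt{12}}-o(1)\Big)\mathcal V(X).\qedhere
\end{align*}
\end{proof}

We end with two complements, neither of which is needed above.

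\begin{rem}
Theorem \ref{main} remains true if the maximum is restricted to
$\chi\ne\chi_0$, at the price of an ineffective threshold for $X$. There are at
most $d(n)$ ideals of norm $n$, where $d$ is the divisor function, so
$F(\chi_0)\ll D^{1/4}\log D$. For the family $\cB_X$, the proof of Proposition
\ref{blocks} gives $R(\chi_0)\le D^{0.12}$. Siegel's bound
$h\gg_\epsilon D^{1/2-\epsilon}$ then shows that $F(\chi_0)R(\chi_0)^2=o(h)$.
By Lemma \ref{afe}, Proposition \ref{resonance} and \eqref{size},
\[
\sum_{\chi\ne\chi_0}L(1/2,\chi)R(\chi)^2\ge(2-o(1))\,P\sum_\chi R(\chi)^2.
\]
Hence $L(1/2,\chi)\ge P$ for some $\chi\ne\chi_0$, and the rest of the proof is
unchanged.
\end{rem}

\begin{rem}\label{half}
Theorem \ref{main} holds for every $\delta<1/2$. Fix $q>1$ and
$0<c<1/(4\log q)$. In \S\ref{parameters}, take
$A=\lfloor c\log X/\log_3X\rfloor$ and give each block of level $k$ exactly
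$\lfloor k^2q^k\rfloor\ge(k-1)^2q^k$ primes. The primes of level $k$ are now
among the first $Aq^{k+1}/(q-1)$ primes. The proof of Proposition \ref{blocks}
bounds the product in \eqref{cost} by $X^{(c\log q)/2+o(1)}$, which is
admissible, and gives
\[
\sqrt{s_B}\ge(1-o(1))(k-1)\sqrt{\frac{1-1/q}{A\log_2X}}.
\]
A block $B$ of level $k\ge2$ avoids the first $A$ primes, so its members are
$\gg A\log_2X$. Expanding the square and applying Lemma \ref{sieve} to products
of two distinct primes, we get
\[
\E\big(\sigma_B-\sqrt{s_B}\big)^2\le\frac{\E(\sigma_B^2-s_B)^2}{s_B}
\le\frac1{s_B}\sum_{p\in B}\frac1{p^2}+o(s_B)
\le O\Big(\frac1{A\log_2X}\Big)+o(s_B).
\]
Thus $\E\,\sigma_B\ge(1-o(1))\sqrt{s_B}-O\big((A\log_2X)^{-1/2}\big)$. There are
$O(A)$ blocks, so the last terms contribute
$O(\sqrt{A/\log_2X})=o(\mathcal V(X))$ in total. Now \eqref{logM} yields
\[
\E\log M_D\ge\big(\sqrt{c(1-1/q)}-o(1)\big)\mathcal V(X).
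\]
The constant tends to $1/2$ as $c\to1/(4\log q)$ and then $q\to1$.
\end{rem}

\end{document}
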